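\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}

\begin{document}

\title{Heavy lines and circles force many distances:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheffer, Zahl, and de Zeeuw proved that a planar set of $n$ points with $o(n)$ distinct distances has $o(n^{7/8})$ points on any line and $o(n^{5/6})$ points on any circle. We give a short, self-contained proof of both statements.

The original proof uses two incidence theorems for curves, a theorem from additive combinatorics, and some algebraic geometry. We replace all of these by one pigeonhole count of monotone sequences in a grid. For lines we apply it to the translates of a single hyperbola, so that the problem of coinciding curves never arises. For circles we apply it to hyperplanes in $\RR^4$, with no projection to the plane.
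\end{abstract}

\section{Introduction}

For a finite set $\pts\subset\RR^2$, write $D(\pts)$ for the number of values taken by the distance $\|pq\|$ as $p$ and $q$ range over $\pts$. (It is convenient, and harmless, to count the value $0$.) Erd\H os \cite{erd46} observed that a square lattice of $n$ points has $D(\pts)=O(n/\sqrt{\log n})$, and Guth and Katz \cite{GK15} proved that every set of $n$ points has $D(\pts)=\Omega(n/\log n)$. Much less is understood about the sets that come close to the minimum, which Erd\H os \cite{erd86} expected to resemble lattices.

Such a set should not be concentrated on a curve. For algebraic curves of bounded degree that contain no line or circle, this follows from a theorem of Pach and de Zeeuw \cite{PdZ17}. Lines and circles were treated by Sheffer, Zahl, and de Zeeuw \cite{SZZ16}. We reprove their two main theorems, in the following form. All implied constants in this paper are absolute.

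\begin{theorem}\label{th:lines}
If $\pts$ is a set of $n$ points in $\RR^2$ with $D(\pts)\le n/10$, then every line contains $O(D(\pts)^{7/8})$ points of $\pts$. In particular, if $D(\pts)=o(n)$, then every line contains $o(n^{7/8})$ points of $\pts$.
\end{theorem}

\begin{theorem}\label{th:circles}
If $\pts$ is a set of $n$ points in $\RR^2$ with $D(\pts)\le n/10$, then every circle contains $O(D(\pts)^{5/6})$ points of $\pts$. In particular, if $D(\pts)=o(n)$, then every circle contains $o(n^{5/6})$ points of $\pts$.
\end{theorem}

The proofs in \cite{SZZ16} follow the approach of Sharir, Sheffer, and Solymosi \cite{SSS13}, which attaches a curve to each pair of points of $\pts$ and counts incidences with these curves. For lines the curves are hyperbolas, and many of them may coincide. Their multiplicity is bounded using a theorem of Elekes, Nathanson, and Ruzsa \cite{ENR00}, and is then fed into a multiset version of the Pach--Sharir theorem \cite{PS98}. For circles the curves are defined in $\mathbb C^4$. They are projected generically to a plane and shown to lie in a four-dimensional algebraic family, so that the incidence theorem of Wang, Yang, and Zhang \cite{WYZ13} applies.

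Later work has kept this scheme and strengthened its ingredients. Raz, Roche-Newton, and Sharir \cite{RRS15} lowered the bound for lines to $O(n^{43/52}\operatorname{polylog} n)$, and Das, Pohoata, and Sheffer \cite{DPS24} obtained a slight further improvement. McDonald, McDonald, Passant, and Sahay \cite{MMPS20} used a stronger incidence theorem to count the distances between points on a circle and a set with at most one point on each concentric circle. Our aim is simplicity, and we do not recover these sharper estimates.

Our proofs begin with the same Cauchy--Schwarz step as those in \cite{SZZ16}. It shows that if $m$ points lie on the line or circle, then an average curve contains $\Omega(m^2/D(\pts))$ points of an $m\times m$ grid. The rest is shortened by two observations.

For lines, \emph{one} rich hyperbola is enough. The other hyperbolas can be discarded and replaced by $m^2$ translates of this one, which are automatically distinct. Translating a convex graph in this way is the idea of \cite{ENR00}, going back to Elekes \cite{Elek97}. What is new here is to apply it to the hyperbola itself.

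For circles, four points need not determine a curve, which is why \cite{SZZ16} needs the theorem of \cite{WYZ13}. However, among any five points of a curve, \emph{some} four determine it. In a grid this is all that the pigeonhole principle requires.

Section \ref{sec:prelims} contains the two lemmas that are common to both proofs. Lines are handled in Section \ref{sec:lines} and circles in Section \ref{sec:circles}.

\section{Preliminaries}\label{sec:prelims}

Let $X$ be a finite linearly ordered set. A \emph{chain} is a subset of $X\times X$ whose points can be listed so that each of the two coordinates is strictly monotone. The empty set is a chain, and a chain has at most $|X|$ points.

The first lemma takes the place of the incidence theorems. It is proved by cutting the grid into boxes, a known device for Cartesian products; see Solymosi and Tardos \cite{ST07} and Solymosi and de Zeeuw \cite[Section 2]{SdZ15}. We have only adapted the hypothesis to our needs, and we will use it with $k=2$ and $k=4$.

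\begin{lemma}\label{le:grid}
Let $|X|=N$ and $1\le k\le 5$, and let $F_1,\dots,F_M$ be chains in $X\times X$ of average size $r\ge16$. Suppose that among any five points of any $F_i$ there are $k$ points that do not lie together in any $F_j$ with $j\ne i$. Then
\[ M r^{2k-1}=O(N^{2k}). \]
\end{lemma}

\begin{proof}
Put $t=\lfloor r/16\rfloor$, so that $r/32\le t\le N$. Split $X$ into $t$ intervals of at most $2N/t$ elements each. This splits $X\times X$ into $t^2$ boxes, and by monotonicity a chain meets fewer than $2t$ of them.

For each chain and each box, divide the points of the chain in that box into disjoint groups of five, with at most four left over. In total at most $8tM\le rM/2$ points are left over, so there are at least $rM/10$ groups. From each group select $k$ points as in the hypothesis. The selected sets are all different: those from the same chain are disjoint, and a set selected from one chain lies in no other. Each of them lies in a single box, so
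\[ \frac{rM}{10}\le t^2\left(\frac{2N}{t}\right)^{2k}\le (2N)^{2k}\left(\frac{32}{r}\right)^{2k-2}. \qedhere \]
\end{proof}

We now describe the chains that come from distances. Let $K$ be one of the following two ordered sets, and define the \emph{height} $h(p)$ of a point $p=(p_x,p_y)$ accordingly.
\begin{itemize}
\item $K$ is the $x$-axis, ordered by $x$, and $h(p)=|p_y|$.
\item $K$ is the semicircle $\{(\cos\theta,\sin\theta):0\le\theta<\pi\}$, ordered by $\theta$, and $h(p)=|p|$ is the distance from $p$ to the origin. In this case we assume that $\pts$ does not contain the origin.
\end{itemize}
Set $A=\pts\cap K$, $m=|A|$, $n=|\pts|$, and $D=D(\pts)$.

For each $p\in\pts$ we can cut $K$ into at most two intervals, on each of which the distance from $p$ is strictly monotone. On the axis we cut at $x=p_x$. On the semicircle, if $p=(\rho\cos\varphi,\rho\sin\varphi)$, then the squared distance is $1+\rho^2-2\rho\cos(\theta-\varphi)$, and we cut at the only zero of its derivative in $[0,\pi)$. Choose an interval that contains at least $m/2$ points of $A$, and call the set of these points $A_p$. For $p,q\in\pts$ with $h(p)\ne h(q)$, define
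\[ F_{pq}=\{(a,b)\in A_p\times A_q : \|ap\|=\|bq\|\}, \]
and let $F_{pq}=\emptyset$ if $h(p)=h(q)$. Listing the points of $F_{pq}$ in order of increasing $\|ap\|$ shows that it is a chain in $A\times A$.

The next lemma is the opening step of \cite{SZZ16}; compare also \cite{RRS15}.

\begin{lemma}\label{le:average}
If $n\ge 9D$, then the $n^2$ chains $F_{pq}$ have average size at least $m^2/(36D)$.
\end{lemma}

\begin{proof}
Let $S$ be the number of pairs $(a,p)$ with $p\in\pts$ and $a\in A_p$, so that $S\ge mn/2\ge 9mD/2$. By the Cauchy--Schwarz inequality, there are at least $S^2/D$ quadruples $(a,p,b,q)$ with $a\in A_p$, $b\in A_q$, and $\|ap\|=\|bq\|$.

At most $4mS$ of these have $h(p)=h(q)$. Indeed, once $(a,p)$ and $b$ are chosen, $q$ is at a given distance from $b$, and it lies on one of two given horizontal lines or on a given circle around the origin. This leaves at most four choices for $q$. Since $4mS\le 8S^2/(9D)$, we get
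\[ \sum_{p,q\in\pts}|F_{pq}|\ \ge\ \frac{S^2}{D}-4mS\ \ge\ \frac{S^2}{9D}\ \ge\ \frac{m^2n^2}{36D}. \qedhere \]
\end{proof}

If $m<24D^{1/2}$, then $m$ already satisfies the bounds in both theorems. In the next two sections we therefore assume that $m^2/(36D)\ge16$.

\section{The proof of Theorem \ref{th:lines}}\label{sec:lines}

Take the given line to be the $x$-axis $K$, and view $A$ as a set of real numbers. The difference set $X=A-A$ has at most $2D$ elements.

By Lemma \ref{le:average}, some chain $F=F_{pq}$ has at least $m^2/(36D)$ points. Every $(x,y)\in F$ satisfies
\[ (x-p_x)^2-(y-q_x)^2=c,\qquad\text{where } c=q_y^2-p_y^2\ne0. \]
By the choice of $A_p$ and $A_q$, neither $x-p_x$ nor $y-q_x$ changes sign on $F$. So $F$ lies on the graph of
\[ f(x)=q_x\pm\sqrt{(x-p_x)^2-c} \]
over a half-line, for one fixed choice of the sign. Since $f''(x)=\mp c\,((x-p_x)^2-c)^{-3/2}$, the function $f$ is strictly convex or strictly concave. Hence $f(x+u)-f(x)$ is strictly monotone in $x$ for each $u>0$, and so a nonzero vector is the difference of at most one ordered pair of points of $F$.

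Now consider the $m^2$ translates $F-v$ with $v\in A\times A$, which are chains in $X\times X$. Two distinct points $z,z'$ lie together in at most one translate. Indeed, if both lie in $F-v$, then $(z+v,z'+v)$ is the unique ordered pair of points of $F$ with difference $z-z'$, and this determines $v$. Lemma \ref{le:grid} with $k=2$ therefore gives
\[ m^2\left(\frac{m^2}{36D}\right)^3\le m^2|F|^3=O(D^4). \]
That is, $m^8=O(D^7)$, as required. \qed

\section{The proof of Theorem \ref{th:circles}}\label{sec:circles}

After a similarity, the given circle is the unit circle $C$ around the origin, and at least half of the points of $\pts\cap C$ lie on the semicircle $K$. If the origin is in $\pts$, delete it. This does not increase $D$, and it leaves $n\ge9D$. It suffices to show that $m=O(D^{5/6})$.

View $A\times A$ as a subset of $\RR^2\times\RR^2=\RR^4$. Let $p,q\in\pts$ with $|p|\ne|q|$. Expanding $\|ap\|^2=\|bq\|^2$ with $|a|=|b|=1$ shows that $F_{pq}$ lies in the hyperplane
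\[ H_{pq}=\{(a,b)\in\RR^4 : 2p\cdot a-2q\cdot b=|p|^2-|q|^2\}, \]
which does not pass through the origin. Different pairs give different hyperplanes. Indeed, if $H_{p'q'}=H_{pq}$, then $(p',q')=\lambda(p,q)$ for some $\lambda\ne0$, and comparing constant terms gives $\lambda^2=\lambda$, so $\lambda=1$.

The geometric fact in the following lemma also appears in \cite[Section 3]{MMPS20}. We prove it with an affine map, as in one of the cases of \cite[Lemma 4.1]{SZZ16}.

\begin{lemma}\label{le:five}
Among any five points of $F_{pq}$ there are four whose affine span is $H_{pq}$.
\end{lemma}

\begin{proof}
Let the points be $(a_i,b_i)$ for $1\le i\le5$. Since $F_{pq}$ is a chain, the $a_i$ are distinct points of $C$, and so are the $b_i$. Neither $a_1,a_2,a_3$ nor $b_1,b_2,b_3$ are collinear, so there is an affine bijection $T$ of $\RR^2$ with $T(a_i)=b_i$ for $i=1,2,3$. The graph of $T$ is the $2$-flat spanned by the first three points, and so it lies in $H_{pq}$.

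Suppose that this graph also contains the other two points. Then the ellipse $T(C)$ shares five points with $C$, so $T(C)=C$. An affine bijection takes the center of an ellipse to the center of its image, so $T(0)=0$. This puts the origin of $\RR^4$ in $H_{pq}$, a contradiction. Hence one of the last two points is off the graph, and together with the first three it spans $H_{pq}$.
\end{proof}

If these four points lie in $F_{p'q'}$, then $H_{p'q'}=H_{pq}$, and so $(p',q')=(p,q)$. Thus Lemma \ref{le:grid} applies to the $n^2$ chains $F_{pq}$, with $X=A$ and $k=4$. Together with Lemma \ref{le:average}, it gives
\[ n^2\left(\frac{m^2}{36D}\right)^7=O(m^8). \]
That is, $m^6=O(D^7/n^2)=O(D^5)$, as required. \qed

\medskip
\noindent{\bf Remark.} Both proofs use only the distances between $A$ and $\pts$. The theorems therefore remain true if $D(\pts)$ is replaced by the number of distances between the points of $\pts$ on the given line or circle and all the points of $\pts$.

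\end{document}
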